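\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{\bf A necessary and sufficient condition for the oscillation estimate of harmonic functions for subordinate Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all subordinate Brownian motions in $\R^d$, $d\ge1$, whose nonnegative harmonic functions satisfy the scale invariant oscillation estimate of Kim and Lee. With no assumption on the subordinator, this estimate is equivalent to the Harnack inequality, to the gradient estimate $|\nabla u|\le Cu/r$, and to an explicit condition on the Laplace exponent and the L\'evy density. Whenever it holds, it holds with the optimal linear rate. We also characterize the Harnack inequality for all isotropic unimodal L\'evy processes, which answers a question of Malmquist and Murugan. As an application, we show that for complete Bernstein functions and $d\ge3$ the oscillation estimate holds if and only if the potential density of the subordinator is doubling.
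\end{abstract}

\section{Introduction}

The potential theory of discontinuous L\'evy processes is the probabilistic side of the theory of translation invariant integro-differential operators. Much of it rests on estimates for harmonic functions that are uniform over all small scales. Such estimates are usually proved under scaling assumptions on the process, and it is natural to ask what they really require.

We study this question for subordinate Brownian motions. These are the processes $X_t=W_{S_t}$, where $W$ is a Brownian motion in $\R^d$ and $S$ is an independent subordinator. We write $\phi$ for the Laplace exponent of $S$ and $j(|y|)$ for the L\'evy density of $X$. Precise definitions, including that of harmonicity, are in Section \ref{s:pre}.

Kim and Lee \cite[Theorem 1.1]{KL} proved the oscillation estimate (a) below, for radii at most $1$, when $\phi$ is a complete Bernstein function that varies regularly at infinity with index in $(0,1)$. Our aim is to find exactly when this estimate holds, and at what rate. The answer involves the local index
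$$\iota(\lambda):=\lambda\phi'(\lambda)/\phi(\lambda)\in(0,1].$$
For $R\in(0,\infty]$ we consider the following condition.

\medskip\noindent
${\bf (A}_R{\bf )}$: {\it There exist $\iota_0\in(0,1)$ and $N,C\ge1$ such that, for every $r\in(0,R)$ with $\iota(r^{-2})\le\iota_0$,}
\begin{equation}\label{e:A}
j(\rho)\le C j(\rho+r)\quad\text{for all }\rho\ge r,
\qquad\text{and}\qquad
\iota(r^{-2})^N\le C\,\frac{r^dj(r)}{\phi(r^{-2})}.
\end{equation}

Our main result is as follows.

\begin{thm}\label{t:main}
Let $X$ be any nonconstant subordinate Brownian motion in $\R^d$, $d\ge1$, and let $R\in(0,\infty]$. The following four statements are equivalent. In {\rm(a)--(c)} the inequality is required for all $x_0\in\R^d$, all $r\in(0,R)$ and all nonnegative functions $u$ on $\R^d$ that are harmonic in $B(x_0,r)$ with respect to $X$.
\begin{itemize}
\item[\rm(a)] For every $\eta>0$ there exists $a\in(0,1)$ such that
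$\sup_{B(x_0,ar)}u\le(1+\eta)\inf_{B(x_0,ar)}u$.
\item[\rm(b)] There exists $C$ such that $\sup_{B(x_0,r/2)}u\le C\inf_{B(x_0,r/2)}u$.
\item[\rm(c)] There exists $C$ such that $|\nabla u(x_0)|\le Cu(x_0)/r$.
\item[\rm(d)] Condition ${\bf (A}_R{\bf )}$ holds.
\end{itemize}
If they hold, then in {\rm(a)} one can take $a=(\eta\wedge1)/C$, with $C$ independent of $\eta$.
\end{thm}

The linear dependence of $a$ on $\eta$ cannot be improved for any $X$ (Remark \ref{r:opt}). Condition ${\bf (A}_R{\bf )}$ asks for nothing at the scales where $\iota$ stays away from zero. In particular, it holds for finite $R$ whenever $\phi$ is comparable at infinity to a regularly varying function of positive index. On the other hand, (a) can fail for a slowly varying complete Bernstein function (Example \ref{x:3}).

The Harnack inequality (b) was proved by Kim and Mimica \cite{KM} under a scaling condition on $\phi'$ and some regularity conditions, and by Grzywny \cite{G} under a lower scaling condition on $\phi$. Grzywny and Kwa\'snicki \cite{GK} proved it under a scaling condition on $j$. Kulczycki and Ryznar \cite{KR} deduced (c) at small scales from (b) for pure-jump processes with infinite L\'evy measure such that $j(r)\le Cj(2r)$ for $r\le1$ and $j(r)\le Cj(r+1)$ for $r\ge1$. Their result already improves the rate in \cite{KL}.

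Malmquist and Murugan \cite{MM} found subordinate Brownian motions for which (b) fails, and asked for a necessary and sufficient condition. The closest work to ours is that of Malmquist \cite{M}. He treats pure-jump isotropic unimodal processes with $j(r)\le Cj(2r)$ for all $r>0$. For these he proves (b) when, at each scale, either the truncated second moment dominates the tail of the L\'evy measure, or an inequality equivalent to the second one in \eqref{e:B} below holds. Thus this dichotomy, and the form of the second inequality in \eqref{e:A}, are due to him. We prove that the dichotomy is necessary. We also replace his doubling assumption by the first inequality in \eqref{e:A}, which is necessary too, and we allow a Gaussian component.

Theorem \ref{t:main} follows from two results. Theorem \ref{t:har} characterizes the Harnack inequality for all isotropic unimodal L\'evy processes. Theorem \ref{t:der} bounds all derivatives of a nonnegative harmonic function of an arbitrary subordinate Brownian motion by its local average, with constants depending only on $d$. (Smoothness of bounded harmonic functions, with constants depending on the process, was shown in \cite{GK}.) The main outside tool is the supremum estimate of \cite{GK}. We do not characterize (a) or (c) for unimodal processes that are not subordinate Brownian motions.

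Section \ref{s:pre} collects definitions and known estimates. Theorem \ref{t:main} is proved in Section \ref{s:osc}. In Section \ref{s:app} we apply it to complete Bernstein functions and give examples.

Throughout, $c$ denotes a positive constant depending only on $d$. The constants $C,C_1,\dots$ may also depend on the hypotheses in force, but never on the radius, the center or the harmonic function. The values of $c$ and $C$ may change from line to line. We write $f\asymp g$ if $c^{-1}g\le f\le cg$. We put $B_r:=B(0,r)$ and $\av{u}{x,r}:=|B_r|^{-1}\int_{B(x,r)}u(y)\,dy$.

\section{Preliminaries}\label{s:pre}

The Laplace exponent of a subordinator $S$ is defined by $\E e^{-\lambda S_t}=e^{-t\phi(\lambda)}$. It has the form
$$\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda t})\,\mu(dt),\qquad b\ge0,$$
and we assume $\phi\not\equiv0$. The potential measure $U(dt):=\int_0^\infty\P(S_s\in dt)\,ds$ has Laplace transform $1/\phi$, so that
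\begin{equation}\label{e:U}
U([0,t])\le e/\phi(1/t).
\end{equation}
The Brownian motion $W$ has transition density $p_t(x)=p_t(|x|)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$. Then $X_t=W_{S_t}$ has characteristic exponent
\begin{equation}\label{e:psi}
b|\xi|^2+\int_{\R^d}(1-\cos(\xi\cdot y))\,j(|y|)\,dy,
\end{equation}
where $j(r)=\int_{(0,\infty)} p_t(r)\,\mu(dt)$.

More generally, a nonconstant L\'evy process with exponent \eqref{e:psi}, where $b\ge0$ and $j$ is nonincreasing, is called {\it isotropic unimodal}. We call a finite measure unimodal if it is the sum of a multiple of $\delta_0$ and a measure with a radial nonincreasing density. For an isotropic unimodal process, the law of $X_t$ under $\P_0$ is unimodal \cite{W}. Unless stated otherwise, $X$ is from now on an arbitrary isotropic unimodal L\'evy process.

Let
$$K(r):=\frac1{r^2}\Big(2db+\int_{B_r}|y|^2j(|y|)\,dy\Big),\qquad
h(r):=K(r)+\int_{B_r^c}j(|y|)\,dy,\qquad \kappa(r):=\frac{K(r)}{h(r)}.$$
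Then $0<\kappa\le1$. For $A\ge1$, the monotonicity of $j$ gives $A^{-2}K(r)\le K(Ar)\le A^dK(r)$, and
\begin{equation}\label{e:scale}
A^{-2}h(r)\le h(Ar)\le h(r),\qquad A^{-2}\kappa(r)\le\kappa(Ar)\le A^{d+2}\kappa(r),\qquad r^dj(r)\le cK(r).
\end{equation}
We use \eqref{e:scale} without further mention.

Let $\tau_V:=\inf\{t\ge0:X_t\notin V\}$. Pruitt's estimate \cite{P} states that $\E_0\tau_{B_r}\asymp1/h(r)$. If $V$ is bounded and open, $x\in V$, and $f\ge0$ vanishes on $\overline V$, the L\'evy system formula gives
\begin{equation}\label{e:LS}
\E_xf(X_{\tau_V})=\E_x\int_0^{\tau_V}\!\!\int_{\R^d} j(|y-X_t|)f(y)\,dy\,dt.
\end{equation}
For $V=B(x,r)$ it follows that
\begin{equation}\label{e:IW}
\frac{c^{-1}}{h(r)}\int_{\overline V^c} j(|y-x|+r)f(y)\,dy\le\E_xf(X_{\tau_V})\le\frac c{h(r)}\int_{\overline V^c} j(|y-x|-r)f(y)\,dy.
\end{equation}

\begin{defn}
A Borel function $u:\R^d\to[0,\infty)$ is harmonic in an open set $D$ if $u(x)=\E_xu(X_{\tau_V})$ for every bounded open $V$ with $\overline V\subset D$ and every $x\in V$. For bounded $D$, it is regular harmonic in $D$ if this identity holds with $V=D$.
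\end{defn}

All harmonic functions below are nonnegative on $\R^d$. By the strong Markov property, regular harmonic functions are harmonic. The next result is a special case of \cite[Theorem 1.5]{GK}. There $K$ is defined with $db$ in place of $2db$, which affects only the constant.

\begin{thm}[Grzywny and Kwa\'snicki]\label{t:GK}
If $f$ is regular harmonic in $B(x,r)$, then
$$f(x)\le c\,\kappa(r)\,r^{-d}\int_{\R^d}f(y)\,dy.$$
\end{thm}

We write ${\bf (H}_R{\bf )}$ for the Harnack inequality, that is, for statement (b) of Theorem \ref{t:main}.

\begin{lemma}\label{l:chain}
Suppose there exist $\theta\in(0,1)$ and $A,C\ge1$ such that $\sup_{B(x,\theta r)}u\le Cu(x)$ whenever $r<R$ and $u$ is harmonic in $B(x,Ar)$. Then ${\bf (H}_{MR}{\bf )}$ holds for every $M\ge1$. In particular, ${\bf (H}_R{\bf )}$ implies ${\bf (H}_{MR}{\bf )}$.
\end{lemma}

\begin{proof}
Let $u$ be harmonic in $B(x_0,r)$ with $r<MR$. The hypothesis applies with radius $s=r/(2MA)$ at every point of $B(x_0,r/2)$. Any two points of this ball can be joined within it by at most $1+2MA/\theta$ steps shorter than $\theta s$.
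\end{proof}

For unimodal processes, the counterpart of ${\bf (A}_R{\bf )}$ is the following.

\medskip\noindent
${\bf (B}_R{\bf )}$: {\it There exist $\kappa_0\in(0,1)$ and $N,C\ge1$ such that, for every $r\in(0,R)$ with $\kappa(r)\le\kappa_0$,}
\begin{equation}\label{e:B}
j(\rho)\le Cj(\rho+r)\quad\text{for all }\rho\ge r,\qquad\text{and}\qquad \kappa(r)^N\le C\,\frac{r^dj(r)}{h(r)}.
\end{equation}

\begin{lemma}\label{l:AB}
If $X$ is a subordinate Brownian motion, then $h(r)\asymp\phi(r^{-2})$, and ${\bf (A}_R{\bf )}$ is equivalent to ${\bf (B}_R{\bf )}$.
\end{lemma}

\begin{proof}
Put $\lambda=r^{-2}$. We have $\E_0[1\wedge\lambda|W_t|^2]\asymp1\wedge\lambda t$ and $\E_0[\lambda|W_t|^2;|W_t|<r]\asymp\lambda t\wedge(\lambda t)^{-d/2}$. Hence $h(r)\asymp\phi(\lambda)$ and
$$K(r)\asymp b\lambda+\int\big(\lambda t\wedge(\lambda t)^{-d/2}\big)\mu(dt),\qquad\text{while}\qquad
\lambda\phi'(\lambda)=b\lambda+\int\lambda te^{-\lambda t}\mu(dt).$$
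Split the first integral at $\lambda t=M\ge1$, and then at $\lambda t=1$. Since $(\lambda t)^{-d/2}\le cr^dp_t(r)$ for $\lambda t\ge1$, we get
$$\iota(\lambda)\le c\kappa(r),\qquad \kappa(r)\le c\big(e^M\iota(\lambda)+M^{-d/2}\big),\qquad
\kappa(r)\le c\Big(\iota(\lambda)+\frac{r^dj(r)}{h(r)}\Big).$$
By the first two bounds, each of $\iota(\lambda)$ and $\kappa(r)$ is below any prescribed level once the other is small enough. By the first and third, together with $r^dj(r)/h(r)\le c$, the second inequalities in \eqref{e:A} and \eqref{e:B} are equivalent up to the value of $C$.
\end{proof}

\section{Oscillation of harmonic functions}\label{s:osc}

We start with two estimates that hold for every isotropic unimodal process at every scale. Let
$$\Lambda_{x,r}(u):=\frac1{h(r)}\int_{|y-x|\ge4r}j(|y-x|-r)\,u(y)\,dy.$$
The idea of bounding such a tail by local values of $u$ is familiar for stable-like kernels; see \cite{DKP}.

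\begin{lemma}\label{l:up}
If $u$ is harmonic in $B(x,4r)$, then
\begin{equation}\label{e:up}
u(x)\le c\,\kappa(r)\av{u}{x,4r}+c\,\Lambda_{x,r}(u)
\end{equation}
and
\begin{equation}\label{e:mv}
u(x)+\Lambda_{x,r}(u)\le c\,\av{u}{x,4r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=0$. The function $f(z):=\E_z[(u\1_{B_{4r}})(X_{\tau_{B_r}})]$ is regular harmonic in $B_r$, and $f\le u\1_{B_{4r}}$. We bound $f(0)$ by Theorem \ref{t:GK} and $u(0)-f(0)$ by \eqref{e:IW}. This gives \eqref{e:up}.

For $z\in B_{3r}$, harmonicity and \eqref{e:IW} for $B(z,r/2)$ give
$$u(z)\ge\frac c{h(r)}\int_{|y|\ge4r}j(|y-z|+r/2)\,u(y)\,dy.$$
For each $y$ with $|y|\ge 4r$, we have $|y-z|+r/2\le|y|-r$ for all $z\in B(2ry/|y|,r/2)\subset B_{3r}$. Integrating over $z\in B_{3r}$, we obtain $\Lambda_{0,r}(u)\le c\av{u}{0,4r}$. With \eqref{e:up}, this proves \eqref{e:mv}.
\end{proof}

\begin{lemma}\label{l:low}
Let $r>0$, $s:=r\sqrt{\kappa(r)}/2$ and $1/2\le t\,h(r)\le1$. For every Borel set $E\subset B_s$,
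\begin{equation}\label{e:low}
\P_0(X_t\in E,\ t<\tau_{B_{4r}})\ge c\,\kappa(r)\,r^{-d}|E|.
\end{equation}
Consequently, if $u$ is harmonic in $B(x,5r)$, then
\begin{equation}\label{e:weak}
u(x)\ge c\,\kappa(r)\,r^{-d}\int_{B(x,s)}u(y)\,dy.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $q(dy):=\P_0(X_t\in dy,\ t<\tau_{B_{4r}})$ is unimodal. Unimodality is preserved by convolution, by restriction to centered balls, and by bounded monotone limits. So
$$\P_0\big(X_t\in dy,\ |X_{kt2^{-n}}|\le\rho\text{ for }0\le k\le2^n\big)$$
is unimodal. Let $n\to\infty$ and then $\rho\uparrow4r$. The limiting event $\{\sup_{v\le t}|X_v|<4r\}$ equals $\{t<\tau_{B_{4r}}\}$ a.s., by quasi-left continuity. Hence $q$ is unimodal.

Let $Y$ be obtained from $X$ by deleting the jumps of size at least $r$. It is a martingale, and $m:=\E_0|Y_t|^2=tr^2K(r)$ satisfies $2s^2\le m\le r^2$. The formula for fourth moments in terms of cumulants gives
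$$\E_0|Y_t|^4\le3m^2+t\int_{B_r}|y|^4j(|y|)\,dy\le4r^2m.$$
By the Paley--Zygmund inequality and Doob's inequality,
$$\P_0(|Y_t|^2\ge m/2)\ge\frac m{16r^2},\qquad \P_0\Big(\sup_{v\le t}|Y_v|\ge4r\Big)\le\frac m{64r^2}.$$
Independently of $Y$, no jump is deleted up to time $t$ with probability at least $e^{-th(r)}\ge e^{-1}$. Therefore $q(B_{4r}\setminus B_s)\ge c\kappa(r)$. By unimodality, the density of $q$ on $B_s$ is at least $c\kappa(r)/|B_{4r}|$, which proves \eqref{e:low}.

Finally, the Markov property gives $u(x)\ge\E_x[u(X_t);t<\tau_{B(x,4r)}]$, and \eqref{e:weak} follows.
\end{proof}

By \eqref{e:weak}, a function harmonic in $D$ is locally integrable in $D$. By \eqref{e:mv}, it is then locally bounded in $D$.

\begin{prop}\label{p:suff}
${\bf (B}_R{\bf )}$ implies ${\bf (H}_R{\bf )}$.
\end{prop}

\begin{proof}
Since $\kappa\le1$, we may assume that $N$ is an integer. Put $A:=4N+4$. Let $r<R$, let $u$ be harmonic in $B_{Ar}$, and write $\kappa=\kappa(r)$, $h=h(r)$. We verify the hypothesis of Lemma \ref{l:chain} with $\theta=\sqrt{\kappa_1}/4$, where $\kappa_1\in(0,\kappa_0]$ is chosen below.

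\medskip
{\it Case 1: $\kappa\le\kappa_1$.} In this case no constant depends on $\kappa_1$. Put $\hat\jmath(\rho):=j(\rho\vee r)$ for $\rho\in\R$, and
$$I:=\frac1h\int_{\R^d}\hat\jmath(|y|)\,u(y)\,dy.$$
By \eqref{e:B}, $\hat\jmath(\rho)\le C\hat\jmath(\rho+r)$ for all $\rho\in\R$. Iterating this at most $A$ times, we get
\begin{equation}\label{e:I}
\Lambda_{x,r}(u)\le CI\quad\text{for }x\in B_{4Nr},\qquad \frac{j(r)}h\int_{B_{Ar}}u\le CI.
\end{equation}
Let $M_k:=\sup_{B_{4kr}}u$ for $1\le k\le N$. These numbers are finite. By \eqref{e:up} and \eqref{e:I},
$$M_k\le c\kappa M_{k+1}+CI\quad(k<N),\qquad M_N\le c\kappa r^{-d}\int_{B_{Ar}}u+CI.$$
Combining these bounds and using the second inequalities in \eqref{e:B} and \eqref{e:I}, we obtain
$$M_1\le C\kappa^Nr^{-d}\int_{B_{Ar}}u+CI\le CI.$$
On the other hand, by \eqref{e:B} and \eqref{e:IW},
$$I\le\frac{j(r)|B_r|}hM_1+\frac Ch\int_{|y|>r}j(|y|+r)u(y)\,dy\le c\kappa M_1+Cu(0).$$
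Thus $M_1\le C_1\kappa M_1+C_1u(0)$. We take $\kappa_1:=\kappa_0\wedge(2C_1)^{-1}$ and conclude that $M_1\le2C_1u(0)$.

\medskip
{\it Case 2: $\kappa>\kappa_1$.} Let $s:=r\sqrt\kappa/2\ge2\theta r$. For $z\in B_{s/2}$, \eqref{e:mv} and \eqref{e:weak} give
$$u(z)\le c\av{u}{z,s/2}\le cs^{-d}\int_{B_s}u\le c\,\kappa_1^{-1-d/2}u(0).\qedhere$$
\end{proof}

For the converse we use the occupation times
$$w_{a,\rho}(x):=\E_x\int_0^{\tau_{B_\rho}}\1_{B_a}(X_t)\,dt,\qquad0<a<\rho.$$
The function $w_{a,\rho}$ is bounded and radial, vanishes outside $B_\rho$, and is harmonic in $\{a<|x|<\rho\}$. Since $B_\rho\subset B(x,2\rho)$ for $x\in B_\rho$,
\begin{equation}\label{e:L1}
\int_{\R^d}w_{a,\rho}(x)\,dx\le\E_0\int_0^{\tau_{B_{2\rho}}}\!\!\int_{\R^d}\1_{B_a}(x+X_t)\,dx\,dt\le\frac{ca^d}{h(\rho)}.
\end{equation}
It will be useful in Section \ref{s:app} to isolate the following property.

\medskip\noindent
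${\bf (G}_R{\bf )}$: {\it There exists $C_*\ge2$ such that $w_{a,\rho}(y)\le C_*w_{a,\rho}(x)$ whenever $\rho<100R$, $|x|,|y|\in[2a,\rho/4]$ and $1/2\le|y|/|x|\le2$.}
\medskip

Note that ${\bf (H}_R{\bf )}$ implies ${\bf (G}_R{\bf )}$. Indeed, we may take $x$ and $y$ on the same ray, and apply ${\bf (H}_{100R}{\bf )}$ at most five times in balls of radius $(|x|\wedge|y|)/2$ centered on the segment between them.

The first inequality in the next lemma is close to the main theorem of \cite{MM}.

\begin{lemma}\label{l:loc}
If ${\bf (G}_R{\bf )}$ holds, then there exist $\kappa_0\in(0,1)$ and $N,C\ge1$ such that
$$j(r)\le Cj(6r)\qquad\text{and}\qquad\kappa(r)^N\le Cr^dj(r)/h(r)$$
for every $r<R$ with $\kappa(r)\le\kappa_0$.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(r)$ and $h=h(r)$. Let $0<a\le r/4$, $w:=w_{a,100r}$ and $|x|=16r$. By ${\bf (G}_R{\bf )}$, $w\le C_*w(x)$ on $B(x,8r)$. So \eqref{e:up} with radius $2r$, and \eqref{e:L1}, give
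$$w(x)\le cC_*\kappa\,w(x)+c\,j(6r)a^dh^{-2}.$$
We choose $\kappa_0$ so that $cC_*\kappa_0\le1/2$, and absorb the first term. Put $n:=\log_2C_*$. Iterating ${\bf (G}_R{\bf )}$, we get
\begin{equation}\label{e:w}
w(z)\le C\,(r/|z|)^n\,j(6r)\,a^dh^{-2}\qquad\text{for }2a\le|z|\le16r,
\end{equation}
with $C$ independent of $a$. We use this for two values of $a$.

First let $a=r/4$ and $|z|=r/2$. For $y\in B_{r/8}$ we have $w(y)\ge\E_y\tau_{B(y,r/8)}\ge c/h$. Apply harmonicity and \eqref{e:IW} in $B(z,r/8)$, keeping only the jumps into $B_{r/8}$. This gives $w(z)\ge cj(r)r^dh^{-2}$. By \eqref{e:w}, $j(r)\le Cj(6r)$.

Next let $a=r\sqrt\kappa/8$ and $|z|=2a$. Then $B_a\subset B(z,r\sqrt\kappa/2)$ and $B(z,4r)\subset B_{100r}$. By \eqref{e:low},
$$w(z)\ge\int_{1/(2h)}^{1/h}\P_z(X_t\in B_a,\ t<\tau_{B(z,4r)})\,dt\ge c\kappa r^{-d}a^dh^{-1}.$$
By \eqref{e:w}, $\kappa^{1+n/2}\le Cr^dj(6r)/h\le Cr^dj(r)/h$.
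\end{proof}

\begin{prop}\label{p:nec}
${\bf (H}_R{\bf )}$ implies ${\bf (B}_R{\bf )}$.
\end{prop}

\begin{proof}
Let $r<R$, and suppose that $\kappa=\kappa(r)$ is so small that Lemma \ref{l:loc} applies. In particular, $j(r)\le C_1j(6r)$. It remains to prove the first inequality in \eqref{e:B}. As in \cite{MM}, we test the Harnack inequality on an exit probability at two opposite points.

Put $t:=r/2$, $h:=h(r)$ and $V:=B_{8t}$. Fix $\rho>4r$ and a unit vector $\mathbf e$, and let
$$y:=(\rho+t)\mathbf e,\qquad x_\pm:=\pm3t\mathbf e,\qquad u(x):=\P_x(X_{\tau_V}\in B(y,t)).$$
Then $u$ is harmonic in $V$ and equals $\1_{B(y,t)}$ outside $V$. By \eqref{e:IW} for $B(x_+,t)$ and by \eqref{e:LS},
$$u(x_+)\ge c\,t^dh^{-1}j(\rho),\qquad \sup_Vu\le c\,t^dh^{-1}j(\rho-4r).$$
Now apply \eqref{e:up} at $x_-$ with radius $t$, splitting the integral in $\Lambda_{x_-,t}(u)$ into its parts over $V$ and $B(y,t)$. Since $|y-x_-|=\rho+4t$ and $j(3t)|V|\le cK(r)$, we get
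$$u(x_-)\le c\kappa\sup_Vu+c\,t^dh^{-1}j(\rho+2t)\le c\,t^dh^{-1}\big(\kappa\,j(\rho-4r)+j(\rho+r)\big).$$
By ${\bf (H}_{4R}{\bf )}$, $u(x_+)\le Cu(x_-)$. Hence
\begin{equation}\label{e:rec}
j(\rho)\le C_2\big(j(\rho+r)+\kappa\,j(\rho-4r)\big)\qquad\text{for all }\rho>4r.
\end{equation}

Put $M:=C_1\vee2C_2$, and require also that $C_2M^4\kappa\le1/2$. We show by induction on $k\ge5$ that $j(\rho)\le Mj(\rho+r)$ for $\rho\in[r,kr]$. For $k=5$, we have $j(\rho)\le j(r)\le C_1j(6r)\le Mj(\rho+r)$. Suppose the claim holds for $k$, and let $kr<\rho\le(k+1)r$. Four applications of the claim give $j(\rho-4r)\le M^4j(\rho)$. Then \eqref{e:rec} gives $j(\rho)\le2C_2j(\rho+r)$, which completes the induction.
\end{proof}

Propositions \ref{p:suff} and \ref{p:nec} together give the following characterization.

\begin{thm}\label{t:har}
For every isotropic unimodal L\'evy process in $\R^d$, $d\ge1$, and every $R\in(0,\infty]$, the Harnack inequality ${\bf (H}_R{\bf )}$ holds if and only if ${\bf (B}_R{\bf )}$ holds.
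\end{thm}

Since ${\bf (B}_R{\bf )}$ is unaffected when $b$ and $j$ change by bounded factors, we also obtain stability.

\begin{cor}
If two isotropic unimodal L\'evy processes have comparable Gaussian coefficients and comparable L\'evy densities, then ${\bf (H}_R{\bf )}$ holds for both or for neither.
\end{cor}

We now return to subordinate Brownian motions. The process $X$ cannot leave a ball before $W$ does. We use this to represent a harmonic function as a time slice of a solution of the heat equation.

\begin{thm}\label{t:der}
Let $X$ be any nonconstant subordinate Brownian motion in $\R^d$, and let $r>0$. If $u\ge0$ is harmonic in $B(x_0,r)$, then $u$ is real analytic there. Moreover, for every multi-index $\gamma$ of length $k\ge1$,
$$|\partial^\gamma u(x_0)|\le(ck/r)^k\,\av{u}{x_0,r},$$
where $c$ depends only on $d$.
\end{thm}

\begin{proof}
Since $u$ is locally bounded, it is enough to prove smoothness near $0$ and the estimate at $0$ when $u$ is harmonic in $B_{10r}$ and $m:=\av{u}{0,10r}<\infty$. Analyticity then follows from the estimate and $k^k\le e^kk!$. By \eqref{e:mv},
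\begin{equation}\label{e:m}
\sup_{B_{4r}}u+\Lambda_{0,r}(u)\le cm.
\end{equation}
For $t\ge0$ let $T(t):=\inf\{s\ge0:S_s>t\}$, and let $O_t:=S_{T(t)}-t$ be the overshoot. Define
$$v(t,z):=\E_z\,u(W_{O_t}).$$

We first show that
\begin{equation}\label{e:v}
v(t,z)\le cm\qquad\text{for }0\le t\le r^2,\ |z|\le r.
\end{equation}
By \eqref{e:m}, the event $\{|W_{O_t}|<4r\}$ contributes at most $cm$. On its complement, $O_t>0$. By the compensation formula (see \cite[Proposition III.2]{B}), the law of $W_{O_t}$ under $\P_z$ has, on $\{|y|\ge4r\}$, the density
\begin{equation}\label{e:dens}
\int_{[0,t]}U(dq)\int_{(t-q,\infty)}p_{s-(t-q)}(y-z)\,\mu(ds).
\end{equation}
For $|\xi|\ge r$ and $s>0$,
$$\partial_s\log p_s(\xi)=\frac{|\xi|^2}{4s^2}-\frac d{2s}\ge-\frac{d^2}{4r^2}.$$
Since $0\le t-q\le r^2$, it follows that $p_{s-(t-q)}(y-z)\le e^{d^2/4}p_s(y-z)$. By \eqref{e:U} and Lemma \ref{l:AB}, the density \eqref{e:dens} is therefore at most
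$$c\,U([0,r^2])\,j(|y-z|)\le c\,j(|y|-r)/h(r).$$
So the complement contributes at most $c\Lambda_{0,r}(u)\le cm$, and \eqref{e:v} is proved.

Next let $x\in B_r$, let $\zeta$ be the exit time of $W$ from $B_r$, and put $\sigma:=\zeta\wedge r^2$. Let $\mathcal G_t$ be generated by $(S_s)_{s\le t}$ and the stopped path $(W_{s\wedge S_t})_{s\ge0}$. The process $X$ is adapted to $(\mathcal G_t)$, and its increments after time $t$ are independent of $\mathcal G_t$. Hence it has the strong Markov property with respect to $(\mathcal G_{t+})$. Also, $T(\sigma)$ is a stopping time of $(\mathcal G_{t+})$, because $\{T(\sigma)<t\}$ is the union of the events $\{\sigma<S_q\}\in\mathcal G_q$ over rational $q<t$.

For $t<T(\sigma)$ we have $S_t\le\sigma$, and so $X_t\in\overline{B_r}$. Thus $T(\sigma)\le\tau_{B_{2r}}$. Since $u(z)=\E_zu(X_{\tau_{B_{2r}}})$ for all $z\in\R^d$, we get
\begin{equation}\label{e:rep}
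u(x)=\E_xu(X_{T(\sigma)})=\E_xu(W_{\sigma+O_\sigma})=\E_xv(\sigma,W_\sigma).
\end{equation}
For the last equality, condition on $S$, apply the strong Markov property of $W$ at $\sigma$, and then integrate out $S$, which is independent of $(\sigma,W_\sigma)$.

Extend $v$ by zero to $t<0$. For $t<r^2$ and $x\in B_r$, put
$$H(t,x):=\E_xv(t+\sigma_t,W_{\sigma_t}),\qquad\sigma_t:=\zeta\wedge(r^2-t).$$
This is the integral of bounded Borel boundary data against parabolic measure. Hence $H$ is smooth and $\partial_tH+\Delta H=0$ in $(-\infty,r^2)\times B_r$; see \cite{D}. By \eqref{e:v} and \eqref{e:rep}, $0\le H\le cm$ and $H(0,\cdot)=u$ on $B_r$. Every solution $F$ of this equation satisfies the classical interior estimate
$$|\nabla F(t,x)|\le\frac c\rho\,\sup_{[t,t+\rho^2]\times\overline{B(x,\rho)}}|F|.$$
Applying it $k$ times, to $H$ and its spatial derivatives, with $\rho=r/(2k)$, we get $|\partial^\gamma u(0)|\le(ck/r)^km$.
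\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:har} and Lemma \ref{l:AB} show that (b) and (d) are equivalent. Statement (a) with $\eta=1$ implies (b), by Lemma \ref{l:chain}. If (b) holds, Theorem \ref{t:der} gives
$$|\nabla u(x_0)|\le cr^{-1}\av{u}{x_0,r/2}\le Cu(x_0)/r,$$
which is (c). Finally, suppose that (c) holds with constant $C_1\ge1$. Then $|\nabla u|\le2C_1u/r$ on $B(x_0,r/2)$. For $a\le1/2$, Gronwall's inequality along segments gives
$$\sup_{B(x_0,ar)}u\le e^{4C_1a}\inf_{B(x_0,ar)}u.$$
Since $e^{s/2}\le1+s$ for $s\in[0,1]$, statement (a) holds with $a=(\eta\wedge1)/(8C_1)$.
\end{proof}

\begin{remark}\label{r:opt}
The linear rate is optimal for every subordinate Brownian motion. Let $\tau=\tau_{B_1}$ and $u(x):=1+\E_x\,{\rm sgn}(X^{1}_\tau)$, where the superscript denotes the first coordinate. Reflecting $W^1$ at its first zero does not change $\tau$. Hence, for $x\in B_1$,
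$$u(x)=1+{\rm sgn}(x_1)\,\P_x(W^1\text{ has no zero in }[0,S_\tau]),$$
and this probability is positive if $x_1\ne0$. So $u$ is harmonic and nonconstant in $B_1$, and there is $x_0\in B_1$ with $u(x_0)>0$ and $\nabla u(x_0)\ne0$. Applying (a) to $u$ in a fixed small ball around $x_0$ forces $a=O(\eta)$ as $\eta\to0$.
\end{remark}

\section{Complete Bernstein functions and examples}\label{s:app}

Recall that $\phi$ is a complete Bernstein function if $\mu$ has a completely monotone density $\mu(t)$. In that case $1/\phi$ is a Stieltjes function, so the restriction of $U$ to $(0,\infty)$ has a completely monotone density $U'(t)$; see \cite{SSV}. It is positive because $U$ has infinite mass. For this class, which is the setting of \cite{KL}, the criterion takes a simple form.

\begin{thm}\label{t:cbf}
Let $\phi$ be a complete Bernstein function and $d\ge3$. Then statements {\rm(a)--(d)} of Theorem \ref{t:main} hold if and only if there exists $C$ such that
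\begin{equation}\label{e:doub}
U'(t)\le C\,U'(2t)\qquad\text{for all }0<t<R^2.
\end{equation}
For $d=1,2$, condition \eqref{e:doub} is sufficient.
\end{thm}

\begin{proof}
Let $d\ge3$. Away from the origin, the potential measure of $X$ has density $G(|x|)$, where
$$G(r)=\int_0^\infty p_t(r)U'(t)\,dt=r^{2-d}\int_0^\infty p_t(1)U'(r^2t)\,dt<\infty.$$
Since $U'$ is nonincreasing, so is $r^{d-2}G(r)$. In particular, $G(2r)\le G(r)/2$. Also,
\begin{equation}\label{e:Glow}
G(r)\ge c\,r^{2-d}U'(r^2/4)\ge c\,r^{2-d}U'(r^2).
\end{equation}
Consider the condition
\begin{equation}\label{e:Gd}
G(r)\le CG(2r)\qquad\text{for all }0<r<R.
\end{equation}
By continuity and positivity, \eqref{e:doub} and \eqref{e:Gd} are unaffected, apart from the constant, when $R$ is multiplied by a fixed factor.

\medskip
{\it Step 1: \eqref{e:doub} is equivalent to \eqref{e:Gd}.} Under \eqref{e:doub} there is $n$ such that $U'(r^2t)\le Ct^{-n}U'(r^2)$ for $t\le1$ and $r<R$. Hence, by \eqref{e:Glow},
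$$G(r)\le Cr^{2-d}U'(r^2)\le CG(2r).$$
Conversely, assume \eqref{e:Gd}. For $t\le\delta r^2$ we have $p_t(r)\le e^{-3/(16\delta)}p_t(r/2)$, so
$$G(r)\le e^{-3/(16\delta)}G(r/2)+c\,r^{2-d}U'(\delta r^2).$$
Fix $\delta\in(0,1)$ so small that the first term is at most $G(r)/2$ for all $r<R$. With $s:=r\sqrt{\delta/2}$, we obtain from \eqref{e:Glow} and \eqref{e:Gd} that
$$c\,s^{2-d}U'(s^2)\le G(s)\le CG(r)\le Cs^{2-d}U'(2s^2).$$
This gives \eqref{e:doub}.

\medskip
{\it Step 2: \eqref{e:Gd} is equivalent to ${\bf (G}_R{\bf )}$.} Let $2a\le|x|\le\rho/4$, and put $g(z):=\int_{B_a}G(|z-y|)\,dy$ for $|z|>a$. By the strong Markov property, $w_{a,\rho}(x)=g(x)-\E_xg(X_{\tau_{B_\rho}})$. For $|z|\ge\rho$ we have $g(z)\le|B_a|G(3|x|)\le\frac12|B_a|G(3|x|/2)$. Therefore
$$\tfrac12\,G(3|x|/2)\le w_{a,\rho}(x)/|B_a|\le G(|x|/2).$$
These bounds show that \eqref{e:Gd} implies ${\bf (G}_R{\bf )}$. Conversely, given $r<R$, take $|x|=2r/3$, $a=|x|/2$ and $\rho=32|x|$. Then ${\bf (G}_R{\bf )}$ gives $w_{a,\rho}(x)\le C_*^3w_{a,\rho}(8x)$. So $G(r)\le2C_*^3G(8r/3)\le2C_*^3G(2r)$.

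\medskip
{\it Step 3: ${\bf (G}_R{\bf )}$ is equivalent to ${\bf (H}_R{\bf )}$.} We have seen that ${\bf (H}_R{\bf )}$ implies ${\bf (G}_R{\bf )}$. For the converse, by Theorem \ref{t:har} it suffices to verify ${\bf (B}_R{\bf )}$. If $\mu=0$, then $\kappa\equiv1$ and there is nothing to prove. Otherwise, the substitution $t=\rho s$ gives
$$j(\rho)=\int_0^\infty\rho^{1-d/2}(4\pi s)^{-d/2}e^{-\rho/(4s)}\mu(\rho s)\,ds.$$
Completely monotone functions are log-convex, so the integrand is log-convex in $\rho$. By H\"older's inequality, so is $j$. Hence $j(\rho)/j(\rho+r)\le j(r)/j(2r)$ for $\rho\ge r$, and ${\bf (B}_R{\bf )}$ follows from Lemma \ref{l:loc}.

\medskip
Finally let $d\le2$. Suppose $u$ is harmonic in $B(x_0,r)\subset\R^d$. By the strong Markov property, $(x,x')\mapsto u(x)$ is harmonic in $B((x_0,0),r)\subset\R^3$ for the three-dimensional process with the same $\phi$. So ${\bf (H}_R{\bf )}$ in $\R^3$ implies ${\bf (H}_R{\bf )}$ in $\R^d$.
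\end{proof}

In the following examples $R$ is finite and $d\ge1$ is arbitrary.

\begin{example}
Suppose that $\phi(A\lambda)\ge2\phi(\lambda)$ for some $A>1$ and all large $\lambda$. By concavity,
$$\phi(\lambda)\le\phi(A\lambda)-\phi(\lambda)\le(A-1)\lambda\phi'(\lambda)$$
for large $\lambda$. So $\iota$ is bounded below on $[R^{-2},\infty)$, and ${\bf (A}_R{\bf )}$ holds vacuously. Thus (a) holds with the linear rate whenever $b>0$, or $\phi$ is comparable at infinity to a regularly varying function of positive index. Nothing is required of the large jumps, and $\phi$ need not be a complete Bernstein function.
\end{example}

\begin{example}
The gamma subordinator, with $b=0$ and $\mu(dt)=t^{-1}e^{-t}dt$, satisfies (b) by \cite{KM}, and hence (a). Now take $b=0$ and $\mu(dt)=t^{-1}\1_{(0,1)}(t)\,dt$ instead. Then $\lambda\phi'(\lambda)\le1$ and $\phi(\lambda)\to\infty$, so $\iota(\lambda)\to0$ as $\lambda\to\infty$. Also $j(\rho+r)\le e^{-\rho r/2}j(\rho)$, so the first inequality in \eqref{e:A} fails for every $r$. Hence (a) fails, although the two Laplace exponents are asymptotically equal at infinity.
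\end{example}

\begin{example}\label{x:3}
Let $s_n:=2^{n^2}$, and consider the complete Bernstein function
$$\phi(\lambda):=\sum_{n\ge1}\frac\lambda{\lambda+s_n}.$$
Here $\lambda\phi'(\lambda)\le\sum_n(\lambda/s_n)\wedge(s_n/\lambda)\le4$ and $\phi(\lambda)\to\infty$. So $\iota(\lambda)\to0$ as $\lambda\to\infty$, and $\phi$ is slowly varying at infinity. We have
$$j(r)=\sum_ns_n^{d/2}g(\sqrt{s_n}\,r),\qquad g(\rho):=\int_0^\infty p_t(\rho)e^{-t}\,dt.$$
Since $\rho^dg(\rho)\le c(\rho\wedge\rho^{-1})$, we get $s_n^{-d/2}j(M/\sqrt{s_n})\to g(M)$ for each fixed $M>0$. Along $r_n=M/\sqrt{s_n}$, the ratio $j(r_n)/j(2r_n)$ therefore tends to $g(M)/g(2M)$. This is unbounded in $M$, because $g$ decays exponentially. So ${\bf (A}_R{\bf )}$ fails, and the theorem of \cite{KL} does not extend to index zero.
\end{example}

\begin{thebibliography}{99}
\small
\bibitem{B} J. Bertoin, {\it L\'evy Processes}. Cambridge University Press, 1996.

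\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Nonlocal Harnack inequalities. {\it J. Funct. Anal.} {\bf 267} (2014), 1807--1836.

\bibitem{D} J. L. Doob, {\it Classical Potential Theory and Its Probabilistic Counterpart}. Springer, 1984.

\bibitem{G} T. Grzywny, On Harnack inequality and H\"older regularity for isotropic unimodal L\'evy processes. {\it Potential Anal.} {\bf 41} (2014), 1--29.

\bibitem{GK} T. Grzywny and M. Kwa\'snicki, Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes. {\it Stochastic Process. Appl.} {\bf 128} (2018), 1--38. arXiv:1611.10304.

\bibitem{KL} P. Kim and Y. Lee, Oscillation of harmonic functions for subordinate Brownian motion and its applications. {\it Stochastic Process. Appl.} {\bf 123} (2013), 422--445. arXiv:1208.5196.

\bibitem{KM} P. Kim and A. Mimica, Harnack inequalities for subordinate Brownian motions. {\it Electron. J. Probab.} {\bf 17} (2012), no. 37, 1--23.

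\bibitem{KR} T. Kulczycki and M. Ryznar, Gradient estimates of harmonic functions and transition densities for L\'evy processes. {\it Trans. Amer. Math. Soc.} {\bf 368} (2016), 281--318.

\bibitem{M} J. Malmquist, Towards a characterization of elliptic Harnack inequality for jump processes. arXiv:2511.08956.

\bibitem{MM} J. Malmquist and M. Murugan, Counterexamples to elliptic Harnack inequality for isotropic unimodal L\'evy processes. arXiv:2209.09778.

\bibitem{P} W. E. Pruitt, The growth of random walks and L\'evy processes. {\it Ann. Probab.} {\bf 9} (1981), 948--956.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, {\it Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.

\bibitem{W} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy processes. {\it Z. Wahrsch. Verw. Gebiete} {\bf 63} (1983), 487--499.
\end{thebibliography}

\end{document}
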